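\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dive}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\LARGE No broadband invisibility with sound hard walls\\[6pt] in the plane, whatever the size of the cloak}
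\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
We study time harmonic acoustic scattering by sound hard obstacles in the plane. An observer sends plane waves from all directions, for all wavenumbers in a given band. To hide an object, one may add as many rigid walls, resonators or small particles as one wishes, at any distance. We prove that this cannot succeed, even approximately. Somewhere in the band, the distance from the scattering operator to the identity, and therefore the total cross section, exceeds a positive constant which depends only on the band and on the diameter of the object. This constant is independent of the size of the cloak, of its topology and of the scale of its details. The proof combines an analytic continuation across the band with a localized energy identity at imaginary wavenumbers.

\section{Introduction}

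Rigid walls are the simplest material with which one can try to control sound, and a lot can be done with them. In \cite{BCN18}, Bonnet-Ben Dhia, Chesnel and Nazarov ask whether something intrinsic prevents a sound hard defect of a waveguide from being invisible. Their answer has two parts. An energy identity forbids invisibility below a wavenumber which depends on the geometry. However, at any prescribed wavenumber of the monomode regime, three thin chimneys form a perfectly invisible defect. Other invisible geometries were found in \cite{CNP18}, and in \cite{CHN22} thin resonators approximately cloak a given obstacle (see the survey \cite{Ches25}). Thus an obstruction whose constants depend on the geometry may disappear when the geometry is allowed to degenerate. All these devices are tuned to one wavenumber.\\
\newline
In free space, causality is widely held to limit the bandwidth of passive cloaks, and there is a large literature on this subject (see \cite{MiMo26}). Sum rules express the integral of the cross section over all wavelengths in terms of static quantities \cite{SoGK07,MoAl13,Norr15}. They say nothing about a prescribed band, because the scattering may be moved outside of it. Bounds on a band have been obtained for transformation cloaks \cite{Hash12}, for planar or spherically symmetric structures by circuit analogies \cite{MoAl16}, and for cloaks confined to a given region \cite{Stre24}. The bounds of \cite{CaMi17,CaMW26} hold for all shapes, but in the quasistatic regime, where the device is small compared to the wavelength. There is a reason for these restrictions. Causality constrains the forward scattering amplitude, and the cross section controls this amplitude only up to a factor which grows with the diameter of the device. This leaves room for very large cloaks which bend the waves very gently. Can an object be hidden on a band by taking the cloak large enough?\\
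\newline
We show that for sound hard structures in the plane the answer is no. \textit{If the scattering operator of an obstacle is close to the identity on a band, then every connected component of the obstacle is small. The threshold is the same for all obstacles.} To our knowledge, this is the first rigorous full-wave lower bound on a prescribed band which is uniform with respect to both the size and the shape of the cloak. It can also be read as a stability result for the inverse obstacle problem at the empty obstacle. Unlike classical stability estimates \cite{Isak92}, it requires no a priori bound on diameter or regularity.\\
\newline
Let us describe the idea. Write the total field for the direction $\theta$ and the wavenumber $z$ as $e^{iz\theta\cdot x}\varphi_\theta(z,x)$. By causality, $\varphi$ is analytic and of moderate growth in each of the half-planes $\pm\im z>0$. If the obstacle is nearly invisible on a band, the two functions nearly match across it. As in the theory of reflectionless potentials on the line \cite{Kota84}, this forces some rigidity. We show that $\varphi$ is close to a function of the form $c(\theta,x)+c'(\theta,x)/z$, with a squared error proportional to the local amount of walls. Next, a localized version of the identity of \cite[Lemma 3.1]{BCN18}, written at four imaginary wavenumbers, bounds a certain energy by the flux of this error. Finally, this energy controls the amount of walls, provided that waves arrive from two transverse directions. This step is akin to the classical comparison of volume and virtual mass \cite{Schi57}. In dimension two, a logarithmic cut-off makes the flux negligible, so that the energy, and then the amount of walls, must be small.\\
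\newline
The article is organized as follows. Section \ref{SecSetting} fixes the notation. In Section \ref{SecObstruction}, we state the main result, Theorem \ref{MainThm}, and deduce it from two intermediate propositions. These are justified in Sections \ref{SecSpectral} and \ref{SecLocal}, which do not depend on each other. Section \ref{SecConclu} discusses the limits of the result.

\section{Setting}\label{SecSetting}

By an \textit{obstacle} we mean the closure $D$ of a bounded open subset of $\R^2$ with Lipschitz boundary such that $\Om:=\R^2\setminus D$ is connected. The set $D$ contains both the object and its cloak, and may have any number of components. We consider the problem
\begin{equation}\label{Pb}
\begin{array}{|rcll}
-\Delta u&=&z^2u&\mbox{ in }\Om\\
\partial_\nu u&=&0&\mbox{ on }\partial\Om.
\end{array}
\end{equation}
It is understood weakly: $u$ is in $\mH^1$ on bounded subsets of $\Om$, and $\int_\Om\nabla u\cdot\nabla v-z^2uv\,dx=0$ for all $v\in\mH^1(\Om)$ with bounded support. The measure $d\theta$ on the unit circle $\Sone$ has total mass one. For $\theta\in\Sone$ and $z\in\Cplx\setminus\R$, let $u_\theta(z)$ be the solution of (\ref{Pb}) such that $u_\theta(z)-e^{iz\theta\cdot x}\in\mH^1(\Om)$, and set
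\[
\varphi_\theta(z):=e^{-iz\theta\cdot x}u_\theta(z).
\]
This function is analytic in $z$. By uniqueness, $\varphi_\theta(-z)=\varphi_{-\theta}(z)$ and $\varphi_\theta(-\overline z)=\overline{\varphi_\theta(z)}$.\\
\newline
We use the following classical facts \cite{Wilc75,CoKr13}. The map $(\theta,z)\mapsto u_\theta(z)$, with values in $\mH^1$ of any bounded subset of $\Om$, extends continuously from each half-plane to $\R\setminus\{0\}$. We denote the limits by $u^\pm_\theta(k)=u_\theta(k\pm i0)$. Let $H$ be the Neumann Laplacian in $\mL^2(\Om)$. For $f\in\mL^2(\Om)$ with bounded support and for either sign, the spectral measure of $f$ with respect to $\sqrt H$ is
\begin{equation}\label{SpecMeasure}
\frac{1}{2\pi}\Big(\int_{\Sone}|(u^\pm_\theta(k),f)_\Om|^2d\theta\Big)\,k\,dk,\qquad k>0.
\end{equation}
For $k>0$, $u^+_\theta(k)$ is the usual total field. Its scattered part behaves as $e^{ik|x|}|x|^{-1/2}u^\infty(\hat x,\theta)$ at infinity, where $\hat x=x/|x|$. The \textit{scattering operator}
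\[
(S(k)g)(\hat x):=g(\hat x)+e^{i\pi/4}\sqrt{2\pi k}\int_{\Sone}u^\infty(\hat x,\theta)g(\theta)\,d\theta
\]
is unitary in $\mL^2(\Sone)$ and satisfies $\int g(\theta)u^+_\theta\,d\theta=\int (Sg)(\theta)u^-_\theta\,d\theta$. Consequently,
\begin{equation}\label{Jump}
\int_{\Sone}|(u^+_\theta(k)-u^-_\theta(k),f)_\Om|^2d\theta\le\|S(k)-\Id\|^2\int_{\Sone}|(u^-_\theta(k),f)_\Om|^2d\theta.
\end{equation}
The total cross section is $\sigma(k,\theta):=2\pi\int_{\Sone}|u^\infty(\hat x,\theta)|^2d\hat x$. Bounding the operator norm by the Hilbert--Schmidt norm gives
\begin{equation}\label{Cross}
\|S(k)-\Id\|^2\le k\int_{\Sone}\sigma(k,\theta)\,d\theta.
\end{equation}
We fix once and for all a band $I=[k_1;k_2]$ with $0<k_1<k_2$, and we define the \textit{visibility} of $D$ by
\[
\delta:=\sup_{k\in I}\|S(k)-\Id\|\le2.
\]
Below, $B(x,R)$ is the open disk of center $x$ and radius $R$, and $\tilde f$ is the extension by zero to $\R^2$ of a function $f$ defined in $\Om$. Unless stated otherwise, the constants $C,c>0$ are independent of the obstacle.

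\section{Obstruction to broadband invisibility}\label{SecObstruction}

\begin{theorem}\label{MainThm}
For every $\alpha>0$ there is $\delta_\star>0$, depending only on $I$ and $\alpha$, with the following property. If an obstacle $D$ has visibility $\delta\le\delta_\star$, then every connected component of $D$ has diameter at most $\alpha$, and $D$ meets every disk of radius one in a set of area at most $\alpha$.

In particular, if $\mathcal O$ is a connected set of diameter larger than $\alpha$, then every obstacle $D\supset\mathcal O$ satisfies
\[
\sup_{k\in I}\|S(k)-\Id\|>\delta_\star\qquad\mbox{and}\qquad\sup_{k\in I}\int_{\Sone}\sigma(k,\theta)\,d\theta>\delta_\star^2/k_2.
\]
\end{theorem}

\noindent The last inequality follows from the previous one and (\ref{Cross}).

\begin{remark}
It matters that several directions are probed. As observed for waveguides in \cite[Remark 3.1]{BCN18}, a rigid segment parallel to $\theta$ does not scatter $e^{ik\theta\cdot x}$ at any wavenumber.
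\end{remark}

\subsection{An energy identity at imaginary wavenumbers}

Let $\kappa\in(0;1)$ be a small absolute constant, which will be fixed in Proposition \ref{PropLocal}. For $j=1,2$, the function $u=u_\theta(ij\kappa)$ is real and positive in $\Om$. Indeed, where $u<0$ the incident field is bounded by the modulus of the scattered field, so the negative part of $u$ is in $\mH^1(\Om)$. Testing (\ref{Pb}) with it shows that it vanishes, and the strong maximum principle applies. We define $p_j=p_{j,\theta}$ and $o_j=o_{j,\theta}$ by
\[
\varphi_\theta(\pm ij\kappa)=p_j\pm o_j,\qquad j=1,2,
\]
so that $|o_j|\le p_j$. We also set
\[
r:=p_1-p_2,\qquad s:=o_1-2o_2,\qquad\fq:=|\nabla r|^2+|\nabla o_1|^2+|\nabla o_2|^2.
\]
Note that $r$ and $s$ would vanish if $\varphi_\theta(z)$ were of the form $c+c'/z$. Introduce the forms
\[
\fa(f,g):=\int_\Om\nabla f\cdot\nabla g\,dx,\qquad\ft(f,g):=\int_\Om f\,\theta\cdot\nabla g-g\,\theta\cdot\nabla f\,dx.
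\]
Taking $v=e^{\pm j\kappa\theta\cdot x}\psi$ in (\ref{Pb}), we find $\fa(\varphi,\psi)=\pm j\kappa\,\ft(\varphi,\psi)$ for $\varphi=\varphi_\theta(\pm ij\kappa)$. Thus, for all $\psi\in\mH^1(\Om)$ with bounded support,
\begin{equation}\label{System}
\fa(p_j,\psi)=j\kappa\,\ft(o_j,\psi),\qquad\fa(o_j,\psi)=j\kappa\,\ft(p_j,\psi).
\end{equation}
Moreover, for any compactly supported Lipschitz function $w$,
\begin{equation}\label{Skew}
\ft(f,wg)+\ft(g,wf)=2\int_\Om fg\,\theta\cdot\nabla w\,dx.
\end{equation}

\begin{lemma}\label{LemEnergy}
For every $\theta$ and every compactly supported Lipschitz function $w\ge0$,
\[
\int_\Om w\,\fq\,dx\le C\int_\Om|\nabla w|\Big((p_1+p_2)(\sqrt{\fq}+|r|+|s|)+|r|\,|\nabla p_1|\Big)dx.
\]
\end{lemma}
\begin{proof}
By (\ref{System}), $\fa(r,\cdot)=\kappa\ft(s,\cdot)$ and $\fa(o_1-o_2/2,\cdot)=\kappa\ft(r,\cdot)$. Test these relations with $wr$ and $ws$ respectively, add, and use (\ref{Skew}). This gives
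\begin{equation}\label{Id1}
\int_\Om w\big(\fq-\tfrac52\nabla o_1\cdot\nabla o_2\big)dx=\int_\Om\nabla w\cdot\big(2\kappa rs\,\theta-r\nabla r-s\nabla(o_1-o_2/2)\big)dx.
\end{equation}
In the same way,
\begin{align*}
\fa(p_2,wp_1)+2\fa(o_1,wo_2)&=4\kappa\int_\Om o_2p_1\,\theta\cdot\nabla w\,dx,\\
\fa(p_1,wp_2)+\tfrac12\fa(o_2,wo_1)&=2\kappa\int_\Om o_1p_2\,\theta\cdot\nabla w\,dx.
\end{align*}
We subtract, and note that $2o_2p_1-o_1p_2=o_1r-p_1s$ and $p_1\nabla p_2-p_2\nabla p_1=r\nabla p_1-p_1\nabla r$. We obtain
\begin{equation}\label{Id2}
\tfrac32\int_\Om w\nabla o_1\cdot\nabla o_2\,dx=\int_\Om\nabla w\cdot\big(2\kappa(o_1r-p_1s)\theta+p_1\nabla r-r\nabla p_1-2o_2\nabla o_1+\tfrac12o_1\nabla o_2\big)dx.
\end{equation}
It remains to add $5/3$ times (\ref{Id2}) to (\ref{Id1}).
\end{proof}

\subsection{The amount of walls}

Area alone does not measure the strength of a sound hard obstacle, because thin screens scatter. For a disk $B$, we define
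\[
\fm(B):=|D\cap B|+\sup_g\Big|\int_\Om\nabla g\,dx\Big|^2,
\]
where $g\in\mH^1(\Om)$ vanishes outside a compact subset of $B$ and $\|g\|_{\mH^1(\Om)}\le1$. The integral equals $\int_{\partial\Om}g\,\nu$, so the second term is a local virtual mass. The quantity $\fm(B)$ increases with $B$, is at most $|B|$, and vanishes if $B\cap D=\emptyset$.

For $a\in\Z^2$, set $m_a:=\fm(B(a,1))\le\pi$. Let $(\eta_a)$ be a smooth periodic partition of unity subordinate to the disks $B(a,1)$. Writing $g=\sum\eta_ag$, we see that
\begin{equation}\label{SubAdd}
\fm(B(x,R))\le C\sum_{|a-x|\le R+1}m_a.
\end{equation}
For a real Lipschitz function $\chi$ with compact support, we set $\chi_a:=\sup_{B(a,1)}|\chi|$, $\chi'_a:=\sup_{B(a,1)}|\nabla\chi|$ and
\[
A(\chi):=\int_\Om\chi^2dx,\qquad E(\chi):=\sum_{a\in\Z^2}\big(\chi_a^2m_a+(\chi'_a)^2\big).
\]
The same partition of unity yields, for all $g\in\mH^1(\Om)$,
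\begin{equation}\label{PropE}
\int_D\chi^2dx+\int_{\R^2}|\nabla\chi|^2dx\le CE(\chi),\qquad\Big|\int_\Om\nabla(\chi g)\,dx\Big|\le C\sqrt{E(\chi)}\,\|g\|_{\mH^1(\Om)}.
\end{equation}

\begin{lemma}\label{LemArc}
For $\ell\in(0;1]$ there is $c_\ell>0$ with the following property. Let $\Gamma\subset\overline{B(y,\ell)}$ be a path from $y$ to $\partial B(y,\ell)$. If $g\in\mH^1(\Om\cap B(y,2))$ equals one near $\Gamma\cap\Om$, then
\[
\fm(B(y,2))+\|g\|^2_{\mH^1(\Om\cap B(y,2))}\ge c_\ell.
\]
\end{lemma}
\begin{proof}
Choose coordinates in which $\Gamma$ goes from $(0,0)$ to $(\ell,0)$. Let $U$ be the component of $\{0<x_1<\ell\}\setminus\Gamma$ containing the points with $x_2>1$. By Jordan's theorem, it contains no point with $x_2<-1$. Let $\eta=\eta_1(x_1)\eta_2(x_2)$, where $\eta_1\in\mathcal C_0^\infty(0;\ell)$ has integral one and $\eta_2\in\mathcal C^\infty_0(-3/2;3/2)$ equals one on $[-1;1]$. Then $\int_U\partial_2\eta=-1$, and $\psi=\eta\one_U(1-g)$ belongs to $\mH^1(\Om)$. With $m=\fm(B(y,2))$, we have
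\[
\int_\Om\partial_2\psi\,dx=-1+O(m+\|g\|_{\mH^1})\qquad\mbox{and}\qquad\Big|\int_\Om\partial_2\psi\,dx\Big|\le C\sqrt m\,(1+\|g\|_{\mH^1}),
\]
with constants depending only on $\ell$. Hence $m$ and $\|g\|_{\mH^1}$ cannot both be small.
\end{proof}

\subsection{Two intermediate results}

Let $e_1,e_2$ be the canonical basis of $\R^2$. Define
\[
\Sigma_n:=\{\theta\in\Sone\,|\,|\theta-e_n|\le1/4\},\quad n=1,2,\qquad\quad M_\theta(a):=\int_{\Om\cap B(a,1)}p_{1,\theta}\,dx.
\]
The first result is local and does not involve the band. It is proved in Section \ref{SecLocal}.

\begin{proposition}\label{PropLocal}
There are positive absolute constants $\kappa$, $m_\star$, $q_\star$, $C$ such that the following holds. Call $a\in\Z^2$ \emph{regular} if $\fm(B(a,10))\le m_\star$, and let $a$ be regular.

\noindent i) Let $f$ be one of the functions $\varphi_\theta(\pm ij\kappa)$. Then $N:=\sup_{\Om\cap B(a,8)}f$ satisfies $N\le C\int_{\Om\cap B(a,1)}f$, and $\|fg\|_{\mH^1(\Om)}\le CN\|g\|_{\mH^1(\Om)}$ for $g$ supported in $B(a,8)$. Moreover, $M_\theta(a)/C\le M_\theta(b)\le CM_\theta(a)$ if $|b-a|\le1$.

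\noindent ii) For $\theta_1\in\Sigma_1$ and $\theta_2\in\Sigma_2$, set
\[
q(a):=\sum_{n=1}^2M_{\theta_n}(a)^{-2}\int_{\Om\cap B(a,12)}|\nabla o_{1,\theta_n}|^2dx.
\]
If $q(a)\le q_\star$, then all $b\in\Z^2$ with $|b-a|\le1$ are regular.

\noindent iii) We have $m_a\le Cq(a)+\frac18\langle m\rangle_a$, where $\langle m\rangle_a$ is the mean of the $m_b$ over $|b-a|\le11$.
\end{proposition}

\noindent In the rest of this section and in Section \ref{SecSpectral}, $\|\cdot\|$ is the norm of $\mL^2(\Sone\times\R^2)$, or of $\mL^2(\Sone\times\Om)$ for functions defined in $\Om$. Set $\Lambda:=2k_2+1$ and $t:=(k_2-k_1)/32$. Let $\Pi$ and $\Pi'$ be the Fourier multipliers in $x$ with symbols $\one_{|\xi|\le\Lambda}$ and $\one_{|\xi|\ge t}$. The second result is the only place where the visibility enters. It is proved in Section \ref{SecSpectral}.

\begin{proposition}\label{PropSpectral}
Let $\chi$ be a real Lipschitz function with compact support, $A=A(\chi)$ and $E=E(\chi)$. With $C$ depending only on $I$, we have for $j,n=1,2$
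\begin{align}
\|\Pi(\chi\tilde\varphi(ij\kappa))\|^2&\le C(A+E),\label{Sa}\\
\|\Pi(\chi\tilde r)\|^2+\|\Pi(\chi\tilde s)\|^2&\le C(E+\delta A),\label{Sb}\\
A&\le C\big(E+\delta A+\|\one_{\Sigma_n}\chi p_1\|^2+\|\Pi'(\chi\tilde p_1)\|^2+\|\Pi'(\chi\tilde o_1)\|^2\big).\label{Sc}
\end{align}
\end{proposition}

\begin{lemma}\label{LemBounds}
Let $f$ be one of the functions $p_j,o_j,r,s$. For every regular $a$,
\begin{equation}\label{LocalBound}
\int_{\Sone}\Big(\sup_{\Om\cap B(a,8)}|f|^2+\int_{\Om\cap B(a,1)}|\nabla f|^2dx\Big)d\theta\le C.
\end{equation}
If all the $a$ such that $B(a,1)$ meets the support of $\chi$ are regular, then
\begin{equation}\label{HighPass}
\|\Pi'(\chi\tilde f)\|^2\le C\big(\|\chi\nabla f\|^2+E(\chi)\big).
\end{equation}
\end{lemma}
\begin{proof}
Take a cut-off function $0\le\chi\le1$ equal to one on $B(a,1)$ and supported in $B(a,2)$. Take also a fixed Schwartz function $\beta\ge0$, with Fourier transform supported in the unit disk, such that $\beta\ge1$ on $B(0,1)$. Since $\varphi=\varphi_\theta(ij\kappa)$ is positive,
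\[
\int_{\Om\cap B(a,1)}\varphi\,dx\le\int_{\R^2}\chi\tilde\varphi\,\beta(x-a)\,dx\le C\|\Pi(\chi\tilde\varphi)\|_{\mL^2(\R^2)}.
\]
Then (\ref{LocalBound}) follows from (\ref{Sa}) and Proposition \ref{PropLocal} i).

Now let $\chi$ be as in the second statement, and let $N_\theta(a)$ be the supremum of $p_1+p_2$ on $\Om\cap B(a,8)$. For $g\in\mathcal C^\infty_0(\R^2)$,
\[
-\int_{\R^2}\chi\tilde f\,\nabla g\,dx=\int_\Om g\nabla(\chi f)\,dx-\sum_a\int_\Om\nabla(\eta_a\chi fg)\,dx.
\]
By Proposition \ref{PropLocal} i), the term of index $a$ is at most $C\sqrt{m_a}(\chi_a+\chi_a')N_\theta(a)\|g\|_{\mH^1(B(a,1))}$. Therefore
\[
\|\nabla(\chi\tilde f)\|^2_{\mH^{-1}(\R^2)}\le C\int_\Om\chi^2|\nabla f|^2dx+C\sum_a\big(\chi_a^2m_a+(\chi_a')^2\big)N_\theta(a)^2.
\]
The left hand side controls $\|\Pi'(\chi\tilde f)\|^2_{\mL^2(\R^2)}$. We integrate in $\theta$ and use (\ref{LocalBound}).
\end{proof}

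\subsection{Proof of Theorem \ref{MainThm}}

We show that for every small $m_0>0$, there is $\delta_\star>0$ such that $\delta\le\delta_\star$ implies $m_a\le m_0$ for all $a\in\Z^2$. This is enough. The bound on the area then follows from (\ref{SubAdd}). The bound on the diameters follows from (\ref{SubAdd}) and Lemma \ref{LemArc}, applied with $g=0$ to a path contained in $D$.

Assume that the finite set $\mathcal H:=\{a\in\Z^2\,|\,m_a>m_0\}$ is not empty, and let $d(x):=\operatorname{dist}(x,\mathcal H)$. By (\ref{SubAdd}), for $m_0$ small, every $a$ with $d(a)>11$ is regular. For $U\subset\R^2$, set
\[
Q(U):=\int_{\Sone}\int_{\Om\cap U}\fq\,dx\,d\theta.
\]
Let $\rho\ge100$ be a parameter. We will fix $m_0$, then $\rho$, then a parameter $\tau$, and finally $\delta_\star$.\\
\newline
$\star$ \textit{Away from $\mathcal H$, waves arrive from both sectors.} Let $a\in\Z^2$ satisfy $d(a)>\rho$, and take $\chi=\min(1,(2-4|x-a|/\rho)_+)$. Then $E\le C(m_0\rho^2+1)$ and $c\rho^2-CE\le A\le C\rho^2$. For $\varphi=\varphi_\theta(\pm i\kappa)$, relation (\ref{Skew}) gives $\fa(\varphi,\chi^2\varphi)=\pm\kappa\int_\Om\varphi^2\,\theta\cdot\nabla(\chi^2)$. Hence, by (\ref{LocalBound}),
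\[
\|\chi\nabla\varphi\|^2\le C\int_{\Sone}\int_\Om\varphi^2(|\nabla\chi|^2+|\nabla\chi|)\,dx\,d\theta\le C\rho.
\]
Inserting this in (\ref{HighPass}) and (\ref{Sc}), we get
\[
\rho^2\le C\big((m_0+\delta)\rho^2+\rho+\|\one_{\Sigma_n}\chi p_1\|^2\big),
\]
with $C$ independent of $m_0$ and $\rho$. We fix $m_0$ small. For $\delta$ small and $\rho$ large, we obtain $\|\one_{\Sigma_n}\chi p_1\|^2\ge c\rho^2$. We fix such a $\rho$, also large enough that
\begin{equation}\label{ChoiceRho}
8^{-\lfloor\rho/12\rfloor}\pi\le m_0/2.
\end{equation}
From now on, constants may depend on $m_0$ and $\rho$. Applying Proposition \ref{PropLocal} i) along lattice paths, we find $p_1\le CM_\theta(a)$ on the support of $\chi$. Therefore $\int_{\Sigma_n}M_\theta(a)^2d\theta\ge c$. Consequently, for any $R>0$ we can choose $\theta_1\in\Sigma_1$ and $\theta_2\in\Sigma_2$ such that
\begin{equation}\label{Lit}
\sum_{n=1}^2M_{\theta_n}(a)^{-2}\int_{\Om\cap B(a,R)}|\nabla o_{1,\theta_n}|^2dx\le C\,Q(B(a,R)).
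\end{equation}
With $R=12$, Proposition \ref{PropLocal} iii) gives
\begin{equation}\label{Bulk}
m_a\le C\,Q(B(a,12))+\tfrac18\langle m\rangle_a\qquad\mbox{whenever }d(a)>\rho.
\end{equation}
$\star$ \textit{The boundary of $\mathcal H$ carries energy.} Define
\[
\mathcal I:=\{a\in\Z^2\,|\,\rho<d(a)\le\rho+2\},\qquad P:=\#\mathcal I\ge1.
\]
If $d(x)\ge\rho+1$, the segment from $x$ to a nearest point of $\mathcal H$ passes within distance one of $\mathcal I$. Hence $\operatorname{dist}(x,\mathcal I)\le d(x)$, and
\begin{equation}\label{Count}
\#\{a\in\Z^2\,|\,\rho<d(a)\le R\}\le CR^2P\qquad\mbox{for all }R\ge\rho.
\end{equation}
We claim that $Q(B(a,3\rho))\ge c$ for every $a\in\mathcal I$. Suppose that $Q_0:=Q(B(a,3\rho))$ is small, and choose $\theta_1,\theta_2$ as in (\ref{Lit}) with $R=3\rho$. Every $b\in\Z^2$ with $|b-a|\le2\rho$ is joined to $a$ by a lattice path of at most $3\rho$ unit steps which stays in this disk. By induction along the path, items i) and ii) of Proposition \ref{PropLocal} show that $b$ is regular, that $M_{\theta_n}(b)\ge cM_{\theta_n}(a)$, and that $q(b)\le CQ_0\le q_\star$. Item iii) then yields
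\[
m_b\le CQ_0+\tfrac18\max_{|b'-b|\le11}m_{b'}\qquad\mbox{for }|b-a|\le2\rho.
\]
There is $b\in\mathcal H$ with $|b-a|\le\rho+2$. Starting from this point, we can iterate the last inequality $\lfloor\rho/12\rfloor$ times. By (\ref{ChoiceRho}), $m_0<m_b\le2CQ_0+m_0/2$, which proves the claim. The disks $B(a,3\rho)$, $a\in\mathcal I$, have bounded overlap, so
\begin{equation}\label{Lower}
Q(\{d\le5\rho\})\ge cP.
\end{equation}
$\star$ \textit{The energy controls the walls.} For $\tau\ge1$, we now take
\[
\chi:=\min\Big(1,\Big(1-\frac1\tau\ln\frac{d}{5\rho}\Big)_+\Big),\qquad Q_\chi:=\int_{\Sone}\int_\Om\chi^2\fq\,dx\,d\theta.
\]
The function $\chi$ equals one on $\{d\le5\rho\}$, so $Q_\chi\ge cP$. The number $\chi''_a:=\sup_{B(a,13)}|\nabla\chi|$ vanishes unless $4\rho\le d(a)\le6\rho e^\tau$, and is then at most $C/(\tau d(a))$. Summing over dyadic values of $d(a)$ with (\ref{Count}), we get, with $C$ independent of $\tau$,
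\begin{equation}\label{Capacity}
\sum_a(\chi_a'')^2\le CP/\tau.
\end{equation}
Set $X:=\sum_{d(a)>\rho}\chi_a^2m_a$. We multiply (\ref{Bulk}) by $\chi_a^2$ and sum. We have $\chi_a^2\le2\chi(y)^2+C(\chi_a'')^2$ for $y\in B(a,12)$, and $Q(B(a,12))\le C$ by (\ref{LocalBound}). Thus the first terms contribute at most $C(Q_\chi+P)$. We also have $\chi_a^2\le2\chi_b^2+C(\chi''_b)^2$ for $|a-b|\le11$, and by (\ref{Count}) at most $CP$ of the indices $b$ which occur satisfy $d(b)\le\rho$. Thus the second terms contribute at most $X/4+CP$. We conclude that $X\le C(Q_\chi+P)$.

Define $\chi^\circ:=\chi\min(1,(d/\rho-2)_+)$. This function vanishes on $\{d\le2\rho\}$ and equals $\chi$ on the support of $\nabla\chi$. By the bound on $X$, (\ref{Count}) and (\ref{Capacity}),
\[
E(\chi^\circ)\le C(Q_\chi+P),\qquad A(\chi^\circ)\le CPe^{2\tau}.
\]
Assume that $\delta\le e^{-2\tau}$. Since $t\le\Lambda$ and $|\nabla r|^2+|\nabla s|^2\le C\fq$, estimates (\ref{Sb}) and (\ref{HighPass}) give
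\begin{equation}\label{Smallrs}
\|\chi^\circ r\|^2+\|\chi^\circ s\|^2\le C(Q_\chi+P).
\end{equation}
$\star$ \textit{The flux is negligible.} By (\ref{LocalBound}) and (\ref{Capacity}),
\[
\big\|\,|\nabla\chi|\,(p_1+p_2+|\nabla p_1|)\big\|^2\le CP/\tau.
\]
We apply Lemma \ref{LemEnergy} with $w=\chi^2$ and integrate in $\theta$. The Cauchy--Schwarz inequality and (\ref{Smallrs}) yield
\[
Q_\chi\le C(P/\tau)^{1/2}(Q_\chi+P)^{1/2}.
\]
Since $P\le CQ_\chi$, we obtain $cP\le Q_\chi\le CP/\tau$, where $c$ and $C$ depend only on $I$ and $m_0$. This is impossible for $\tau>C/c$. We fix such a $\tau$, and take $\delta_\star\le e^{-2\tau}$ small enough for the first step. Then $\delta\le\delta_\star$ forces $\mathcal H=\emptyset$.\hfill$\square$

\section{Justification of the spectral estimates}\label{SecSpectral}

In this section we prove Proposition \ref{PropSpectral}. We work with the function
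\[
\Phi(z):=\Pi(\chi\tilde\varphi(z))\in\mL^2(\Sone\times\R^2).
\]
It is analytic in $\Cplx\setminus\R$, with boundary values $\Phi^\pm(k)$ which satisfy $\Phi^\pm(-k)=\overline{\Phi^\pm(k)}$.

\subsection{Truncated plane waves as quasimodes}

For $\xi\in\R^2\setminus\{0\}$, let $U_\xi$ be the restriction of $\chi e^{i\xi\cdot x}$ to $\Om$. Let $\mu_\xi$ be its spectral measure (\ref{SpecMeasure}), whose total mass is $A$. By Plancherel's formula,
\begin{equation}\label{Plancherel}
\|\Phi^\pm(k)\|^2=\frac1{4\pi^2}\int_{\Sone}\int_{|\xi-k\theta|\le\Lambda}|(u^\pm_\theta(k),U_\xi)_\Om|^2d\xi\,d\theta.
\end{equation}

\begin{lemma}\label{LemMoments}
We have
\[
\int(k-|\xi|)^2d\mu_\xi(k)+|\xi|\,\Big|\int(k-|\xi|)\,d\mu_\xi(k)\Big|\le C(1+|\xi|^2)E.
\]
\end{lemma}
\begin{proof}
For $\psi\in\mH^1(\Om)$,
\[
\int_\Om\nabla U_\xi\cdot\nabla\psi-|\xi|^2U_\xi\psi\,dx=\int_\Om e^{i\xi\cdot x}\nabla\chi\cdot(\nabla\psi-i\xi\psi)\,dx+i\xi\cdot\int_\Om\nabla(\chi e^{i\xi\cdot x}\psi)\,dx.
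\]
By (\ref{PropE}), this is at most $C\sqrt E(1+|\xi|)(\|\nabla\psi\|_{\mL^2}^2+|\xi|^2\|\psi\|_{\mL^2}^2)^{1/2}$. By the spectral theorem,
\[
\int(k-|\xi|)^2d\mu_\xi\le\int\frac{(k^2-|\xi|^2)^2}{k^2+|\xi|^2}\,d\mu_\xi\le C(1+|\xi|^2)E.
\]
Moreover $\int(k^2-|\xi|^2)\,d\mu_\xi=\int_\Om|\nabla\chi|^2\in[0;CE]$. We conclude with the identity $k^2-|\xi|^2=2|\xi|(k-|\xi|)+(k-|\xi|)^2$.
\end{proof}

\begin{lemma}\label{LemDensity}
Let $f\in\mathcal C^2[0;+\infty)$ be real, nonnegative outside $I$, and such that $f^{(l)}(k)=O(k^{-3-l})$ at infinity for $l=0,1,2$. Then
\[
\int_0^\infty kf(k)\|\Phi^\pm(k)\|^2dk\le A\int_0^\infty kf(k)\,dk+C_fE.
\]
\end{lemma}
\begin{proof}
If $|\xi|\le k_2+1$, the condition $|\xi-k\theta|\le\Lambda$ holds for all $k\in I$. In this case we set $f_\xi:=f$. Otherwise we set $f_\xi:=f_+\one_{k\ge|\xi|-\Lambda}$. By (\ref{Plancherel}), the left hand side is at most $(2\pi)^{-1}\int_{\R^2}\int f_\xi\,d\mu_\xi\,d\xi$. For all $k\ge0$,
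\[
f_\xi(k)\le f(|\xi|)+f'(|\xi|)(k-|\xi|)+C(1+|\xi|)^{-5}(k-|\xi|)^2.
\]
For $|\xi|\le k_2+1$ this is Taylor's formula. For $|\xi|>k_2+1$ and $|k-|\xi||\le|\xi|/(2k_2+2)$, we have $k>k_2$, so $f_\xi\le f$ and Taylor's formula applies again. In the remaining case we use $f_\xi\le C|\xi|^{-3}$. Lemma \ref{LemMoments} now gives
\[
\int f_\xi\,d\mu_\xi\le f(|\xi|)A+C|\xi|^{-1}(1+|\xi|)^{-2}E.
\]
The last term is integrable in $\xi\in\R^2$.
\end{proof}

\subsection{Causality}

We denote by $\mathscr H^1_\pm$ and $\mathscr H^2_\pm$ the Hardy spaces of the half-planes $\pm\im z>0$.

\begin{lemma}\label{LemHardySpace}
The function $z(z\pm i)^{-2}\Phi(z)$ belongs to $\mathscr H^2_\pm$, with squared norm at most $C(A+E)$. In particular, (\ref{Sa}) holds.
\end{lemma}
\begin{proof}
By symmetry we consider only $\im z>0$. Lemma \ref{LemDensity} with $f=k(1+k^2)^{-2}$ gives the required $\mL^2(\R)$ bound for the boundary values. It remains to control the growth. In this proof, $C_D$ may depend on $D$ and $\chi$.

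We use a Combes--Thomas conjugation \cite{CoTh73}. Set $\epsilon:=\min(1,\im z/2)$ and $\zeta:=z-i\epsilon$, and write the scattered field as $e^{i\zeta\theta\cdot x}\psi$. The scattered field and its gradient are $O(e^{-|x|\im z})$ at infinity, so $\psi$ and $\nabla\psi$ decay exponentially. Testing the equation with $e^{-i\zeta\theta\cdot x}\overline\psi$, we get
\[
\int_\Om|\nabla\psi|^2+2\zeta\im(\overline\psi\,\theta\cdot\nabla\psi)+(\zeta^2-z^2)|\psi|^2dx=-iz\int_{\partial\Om}(\theta\cdot\nu)e^{-\epsilon\theta\cdot x}\,\overline\psi.
\]
Divide by $\zeta$ and take the imaginary part. Since $(\zeta^2-z^2)/\zeta=-2i\epsilon+\epsilon^2/\zeta$ and $|z|\le2|\zeta|$, we find
\[
\frac{\im\zeta}{|\zeta|^2}\|\nabla\psi\|^2_{\mL^2}+2\epsilon\|\psi\|^2_{\mL^2}\le C_D\|\psi\|_{\mH^1}.
\]
As $\varphi_\theta(z)=1+e^{\epsilon\theta\cdot x}\psi$, we deduce $\|\Phi(z)\|\le C_D(1+|z|^2)/\im z$.

It follows that each coordinate of $z(z+i)^{-2}\Phi(z)$ is the Fourier--Laplace transform of a tempered distribution supported in a half-line \cite[Theorem IX.16]{ReSi75}. Its distributional boundary value is the sum of an $\mL^2$ function and a distribution supported at $0$. The Fourier transform of the latter is a polynomial which is square integrable on a half-line, so it is zero. The Paley--Wiener theorem ends the proof.
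\end{proof}

\subsection{Continuation across the band}

\begin{lemma}\label{LemJump}
The jump $J:=\Phi^+-\Phi^-$ satisfies
\[
\int_\R\frac{k^2}{(1+k^2)^2}\,\|J(k)\|^2dk\le C(E+\delta A).
\]
\end{lemma}
\begin{proof}
For $k\in I$, only frequencies $|\xi|\le\Lambda+k_2$ occur in (\ref{Plancherel}) and in the analogous formula for $J$. Since $\mu_\xi$ has mass $A$, inequality (\ref{Jump}) gives
\begin{equation}\label{InBand}
\int_I\|\Phi^\pm\|^2dk\le CA,\qquad\int_I\|J\|^2dk\le C\delta^2A.
\end{equation}
Fix a nonnegative $\gamma\in\mathcal C^\infty_0(k_1^2;k_2^2)$, $\gamma\not\equiv0$. For $\im z>0$, define
\[
h(z):=z^2\int\frac{\gamma(\lambda)\,d\lambda}{(\lambda-z^2)^2},\qquad F(z):=\big(\Phi(z),\Phi(\overline z)\big)_{\mL^2(\Sone\times\R^2)}.
\]
Both functions are analytic. The function $h$ is smooth up to $\R$ and satisfies $|h(z)|\le C|z|^2/|z+i|^4$. For $k\in(0;+\infty)\setminus I$, $h(k)$ is real and $h(k)\ge ck^2(1+k^2)^{-2}$. By Lemma \ref{LemHardySpace}, $h$ and $hF$ belong to $\mathscr H^1_+$, so their integrals over $\R$ vanish. Their values at $k$ and $-k$ are complex conjugate, hence
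\[
\int_0^\infty\re h\,dk=\int_0^\infty\re(hF)\,dk=0.
\]
On $\R$, we have $2\re F=\|\Phi^+\|^2+\|\Phi^-\|^2-\|J\|^2$ and $\im F=\im(J,\Phi^-)$. Therefore
\[
\int_0^\infty\re h\,\|J\|^2dk=\int_0^\infty\re h\,\big(\|\Phi^+\|^2+\|\Phi^-\|^2\big)dk-2\int_I\im h\,\im(J,\Phi^-)\,dk.
\]
By Lemma \ref{LemDensity} with $f=\re h/k$, the first term on the right is at most $CE$, because the coefficient of $A$ vanishes. By (\ref{InBand}), the second term and the contribution of $I$ to the left hand side are $O(\delta A)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of (\ref{Sb}) and (\ref{Sc})]
The function
\[
G(z):=\frac{z\,\Phi(z)}{z^2+\kappa^2}-\frac{\Phi(i\kappa)}{2(z-i\kappa)}-\frac{\Phi(-i\kappa)}{2(z+i\kappa)}
\]
belongs to $\mathscr H^2_\pm$ in each half-plane, and its jump across $\R$ is $kJ/(k^2+\kappa^2)$. The spaces $\mathscr H^2_+$ and $\mathscr H^2_-$ are orthogonal in $\mL^2(\R)$. So Lemma \ref{LemJump} shows that both squared Hardy norms of $G$ are at most $C(E+\delta A)$. Moreover,
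\begin{equation}\label{Expansion}
\Phi(z)=\Pi(\chi\tilde p_1)+\frac{i\kappa}{z}\,\Pi(\chi\tilde o_1)+\frac{z^2+\kappa^2}{z}\,G(z).
\end{equation}
At $z=\pm2i\kappa$, the left hand side is $\Pi(\chi(\tilde p_2\pm\tilde o_2))$. This proves (\ref{Sb}).

Let $k_0$ be the center of $I$, so that $t\le k_0/16$, and let $I':=[k_0-2t;k_0+2t]\subset I$. For $\xi\in B(k_0e_n,t)$, Lemma \ref{LemMoments} and Chebyshev's inequality give $\mu_\xi(I')\ge A-CE$. For such $\xi$ and $k\in I'$, we have $|\xi-k\theta|\le\Lambda$ for all $\theta$, and $|\xi-k\theta|\ge k_0/4-3t\ge t$ for $\theta\notin\Sigma_n$. Integrating in $\xi$ and arguing as for (\ref{Plancherel}), we obtain
\[
A\le CE+C\int_I\|\one_{\Sigma_n}\Phi^+(k)\|^2+\|\Pi'\Phi^+(k)\|^2\,dk.
\]
Inserting (\ref{Expansion}) and using $|o_1|\le p_1$ gives (\ref{Sc}).
\end{proof}

\section{Justification of the local estimates}\label{SecLocal}

In this section we prove Proposition \ref{PropLocal}. We write $B_R:=B(a,R)$, $m:=\fm(B_{10})$ and $\eps:=(\ln(1/\kappa))^{-1/2}$. We take $\kappa$ small, so that $\kappa\le\eps^2$. All constants are absolute, and in particular independent of $\kappa$. A \textit{solution} is a real solution of (\ref{Pb}) with $z=i\kappa$ or $z=2i\kappa$.

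\subsection{Positive solutions}

Let $g\in\mH^1(\Om)$ have bounded support. If $u$ is a positive solution, and if $f$ is a solution such that $|f|\le N$ on the support of $g$, then
\begin{equation}\label{Hardy}
\|g\nabla\ln u\|_{\mL^2(\Om)}\le2\|\nabla g\|_{\mL^2(\Om)}+2\kappa\|g\|_{\mL^2(\Om)},\qquad\|g\nabla f\|_{\mL^2(\Om)}\le2N\|\nabla g\|_{\mL^2(\Om)}.
\end{equation}
For bounded $g$, these standard inequalities are obtained by testing (\ref{Pb}) with $g^2/(u+\eta)$, $\eta\to0^+$, and with $g^2f$. The general case follows by truncation. Take for $g$ the logarithmic cut-off function between the radii $12$ and $12\kappa^{-1/2}$. We get, for every obstacle,
\begin{equation}\label{LogGrad}
\|\nabla\ln u\|_{\mL^2(\Om\cap B_{12})}\le C\eps.
\end{equation}
The next lemma extends Lebesgue's oscillation estimate for monotone functions to domains with few walls.

\begin{lemma}\label{LemOsc}
There is $m_\star>0$ such that the following holds if $m\le m_\star$. Let $h\in\mathcal C^1(\Om)$ satisfy $\|\nabla h\|_{\mL^2(\Om\cap B_{10})}\le\omega$ with $\omega>0$, and let $\overline h$ be a median of $h$ on $\Om\cap B_{10}$. Then $|h-\overline h|\le C\omega$ in $B_{10}$ outside a set of area at most $1/10$ which contains $D\cap B_{10}$. If no superlevel set of $h$ has a bounded component, then $h\le\overline h+C\omega$ everywhere in $\Om\cap B_8$.
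\end{lemma}
\begin{proof}
For $\lambda\ge1$, set $g:=\min(1,(h-\overline h)_+/(\lambda\omega))$ on $\Om\cap B_{10}$, so that $\|\nabla g\|_{\mL^2}\le1/\lambda$. Let $g_0$ be the mean of $\tilde g$ on $B_{10}$. By Bogovskii's theorem \cite[Chapter III]{Gald11}, there is a vector field $\psi\in\mathrm W^{1,4}_0(B_{10})\subset\mL^\infty$, of norm at most $C$, such that $\dive\psi=\tilde g-g_0$. Then
\[
\|\tilde g-g_0\|^2_{\mL^2(B_{10})}=\int_\Om\dive(g\psi)-\psi\cdot\nabla g\,dx\le C(\sqrt m+1/\lambda).
\]
Since $\tilde g$ vanishes on at least half of $B_{10}$, we get $\|g\|^2_{\mH^1(\Om\cap B_{10})}\le C(\sqrt m+1/\lambda)$. We take $\lambda$ large and $m_\star$ small. Applying this to $h$ and $-h$ gives the first assertion.

Suppose that $h(y)>\overline h+\lambda\omega$ for some $y\in\Om\cap B_8$. The component of $y$ in $\{h>\overline h+\lambda\omega\}$ is unbounded. So it contains a path from $y$ to $\partial B(y,1)$, near which $g=1$. For $\lambda$ large and $m_\star$ small, this contradicts Lemma \ref{LemArc}.
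\end{proof}

From now on, $a$ is regular. Given a positive solution $u$, let $\hat u$ be its multiple for which $\ln\hat u$ has median zero on $\Om\cap B_{10}$. No superlevel set $\{u>\lambda\}$, $\lambda>0$, has a bounded component $\mathcal O$, as one sees by testing (\ref{Pb}) with $(u-\lambda)\one_{\mathcal O}$. If $u_1,u_2$ are positive solutions with the same $z$, the same holds for $u_1/u_2$: test the equation for $u_1-\lambda u_2$ with $(u_1-\lambda u_2)\one_{\mathcal O}$. We apply Lemma \ref{LemOsc} and (\ref{LogGrad}) to $\ln\hat u$, and then to $\pm\ln(\hat u_1/\hat u_2)$, whose medians are $O(\eps)$. For $\eps$ small, we obtain
\begin{equation}\label{Flat}
\begin{array}{l}
\hat u\le1+C\eps\quad\mbox{and}\quad|\hat u_1-\hat u_2|\le C\eps\quad\mbox{in }\Om\cap B_8,\\[3pt]
|\hat u-1|\le C\eps\quad\mbox{in }B_{10}\mbox{ outside a set of area at most }1/10.
\end{array}
\end{equation}
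Each $\varphi_\theta(\pm ij\kappa)$ is a positive multiple of $e^{\pm j\kappa\theta\cdot(x-a)}\hat u$ for some positive solution $u$. Hence (\ref{Flat}) and (\ref{Hardy}) prove item i) of Proposition \ref{PropLocal}.

For $n=1,2$, we can write $p_{1,\theta_n}=c_nv_n$, where $c_n$ is a constant comparable to $M_{\theta_n}(a)$ and
\begin{equation}\label{DefV}
v_n=\alpha_ne^{\kappa\theta_n\cdot(x-a)}\hat u_{n,+}+(1-\alpha_n)e^{-\kappa\theta_n\cdot(x-a)}\hat u_{n,-}.
\end{equation}
Here $\alpha_n\in(0;1)$ and the $\hat u_{n,\pm}$ are positive solutions with $z=i\kappa$. Set $q:=q(a)/\kappa^2$. The second equation of (\ref{System}) shows that, for $\psi\in\mH^1(\Om)$ supported in $B_{12}$,
\begin{equation}\label{Transport}
\Big|\int_\Om v_n\,\theta_n\cdot\nabla\psi-\psi\,\theta_n\cdot\nabla v_n\,dx\Big|\le C\sqrt q\,\|\nabla\psi\|_{\mL^2(\Om)}.
\end{equation}
We shall also use that $|\det(\theta_1,\theta_2)|\ge1/2$.

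\subsection{Propagation of regularity}

We show that
\begin{equation}\label{Rigid1}
\fm(B_{12})\le C(\eps^2+q).
\end{equation}
Let $\zeta_0$ be a smooth function equal to one on $[1/2;2]$ and supported in $[1/4;4]$, and set $\zeta:=\zeta_0(v_1)\zeta_0(v_2)$. We have $|\nabla\ln v_n|\le|\nabla\ln\hat u_{n,+}|+|\nabla\ln\hat u_{n,-}|+\kappa$. By (\ref{LogGrad}), the norms of $\nabla\ln v_n$ and $\nabla\zeta$ in $\mL^2(\Om\cap B_{12})$ are therefore $O(\eps)$.

Let $g\in\mH^1(\Om)$ be supported in $B_{12}$, with norm one. By (\ref{Hardy}), $\psi:=g\zeta/v_n$ has $\mH^1$ norm at most $C$. For this $\psi$, the integrand in (\ref{Transport}) equals $\theta_n\cdot\nabla(g\zeta)-2g\zeta\,\theta_n\cdot\nabla\ln v_n$. Using both directions, we get
\begin{equation}\label{Zeta}
\Big|\int_\Om\nabla(g\zeta)\,dx\Big|\le C(\eps+\sqrt q).
\end{equation}
Taking $g$ smooth, we deduce $\|\nabla\tilde\zeta\|_{\mH^{-1}(B_{12})}\le C(\eps+\sqrt q)$. By Ne\v cas' inequality \cite[Chapter III]{Gald11}, $\tilde\zeta$ is within $C(\eps+\sqrt q)$ of a constant in $\mL^2(B_{12})$. By (\ref{Flat}), $\zeta=1$ on a set of area at least one. Hence $\|1-\tilde\zeta\|_{\mL^2(B_{12})}\le C(\eps+\sqrt q)$, which bounds $|D\cap B_{12}|$. Finally, $\nabla g=\nabla(g\zeta)+(1-\zeta)\nabla g-g\nabla\zeta$, and (\ref{Rigid1}) follows from (\ref{Zeta}).

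\subsection{The linear estimate}

We now show that if $q\le\eps^2$, then
\begin{equation}\label{Rigid2}
m_a\le C\mu^2,\qquad\mbox{where }\mu:=\sqrt q+\eps\sqrt m\le C\eps.
\end{equation}
We say that a function is \textit{smooth of size $N$} on a disk if each of its derivatives, including the function itself, is bounded there by $N$ times a constant depending only on the order. We write $F=O^\sharp(N)$ if $|F|\le CN$ on $B_7$ and if $F$ is within $CN\sqrt m$, in $\mL^2(B_7)$, of a smooth function of size $N$. Clearly $O^\sharp(N)\,O^\sharp(N')=O^\sharp(NN')$.\\
\newline
$\star$ Let $f$ be a solution with $z=i\kappa$ such that $|f|\le N$ in $\Om\cap B_8$. We claim that $\tilde f=O^\sharp(N)$. For $\psi\in\mathcal C_0^\infty(B_8)$, the equation and (\ref{Hardy}) give
\[
\Big|\int_{\R^2}\tilde f(\kappa^2-\Delta)\psi\,dx\Big|=\Big|\int_\Om\dive(f\nabla\psi)\,dx\Big|\le CN\sqrt m\,\|\psi\|_{\mH^2}\le CN\sqrt m\,\|(\kappa^2-\Delta)\psi\|_{\mL^2}.
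\]
By the Riesz theorem, $\tilde f$ is within $CN\sqrt m$, in $\mL^2(B_8)$, of a solution of $\Delta V=\kappa^2V$ in the whole disk $B_8$. Interior estimates show that $V$ is smooth of size $N$ on $B_7$, which proves the claim.

We apply this to the four functions $\hat u_{n,\pm}$ and to their differences. By (\ref{Flat}) and (\ref{DefV}), $\tilde v_n=O^\sharp(1)$ and $\tilde v_1-\tilde v_2=O^\sharp(\eps)$. Setting $W_n:=\tilde v_n^2$, we deduce
\begin{equation}\label{W12}
W_1-W_2=O^\sharp(\eps).
\end{equation}
$\star$ Taking $\psi=v_ng$ in (\ref{Transport}), we obtain for $g\in\mH^1(\Om)$ supported in $B_7$
\begin{equation}\label{TransportW}
\Big|\int_\Om W_n\,\theta_n\cdot\nabla g\,dx\Big|\le C\sqrt q\,\|g\|_{\mH^1(\Om)}.
\end{equation}
In particular, $\theta_n\cdot\nabla W_n=O(\sqrt q)$ in $\mH^{-1}(B_7)$. Together with (\ref{W12}), this gives $\nabla W_1=Y+O(\mu)$ in $\mH^{-1}(B_7)$, where $Y$ is a smooth vector field of size $\eps$. Taking the divergence and using the Riesz theorem as above, we find $V$ such that
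\[
\Delta V=\dive Y\ \mbox{ in }B_7,\qquad\|W_1-V\|_{\mL^2(B_7)}\le C\mu.
\]
Then $\|\nabla V\|_{\mH^{-1}(B_7)}\le C\eps$, and by interior estimates $\nabla V$ is smooth of size $\eps$ on $B_6$. By (\ref{Flat}), $W_1=1+O(\eps)$ on a subset of $B_6$ of area at least one. Hence $V=1+O(\eps)\ge1/2$ on $B_6$. Since $W_1=0$ on $D$, we get
\[
|D\cap B_1|\le C\mu^2.
\]
$\star$ The function $\theta_1\cdot\nabla V$ is smooth of size $\eps$ on $B_6$, and it is $O(\mu)$ in $\mH^{-1}(B_6)$. Let $Z\in\mH^1_0(B_6)$ solve $\Delta Z=\theta_1\cdot\nabla V$. Then $\|\nabla Z\|_{\mL^2(B_6)}\le C\mu$ and $\|Z\|_{\mathcal C^2(B_1)}\le C\eps$. For $g\in\mH^1(\Om)$ supported in $B_1$, we write
\[
\int_\Om\theta_1\cdot\nabla(Vg)\,dx=\int_\Om(V-W_1)\,\theta_1\cdot\nabla g+W_1\,\theta_1\cdot\nabla g-\nabla g\cdot\nabla Z+\dive(g\nabla Z)\,dx.
\]
The four terms are bounded by $C\|g\|_{\mH^1(\Om)}$ times $\mu$, $\sqrt q$, $\mu$ and $\eps\sqrt m$ respectively. Replacing $g$ by $g/V$, we get $|\int_\Om\theta_1\cdot\nabla g|\le C\mu\|g\|_{\mH^1(\Om)}$. Exchanging the indices gives the same bound for $\theta_2$. This proves (\ref{Rigid2}).

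\begin{proof}[End of the proof of Proposition \ref{PropLocal}]
We fix $\kappa$ so small that the term $C\eps^2$ in (\ref{Rigid1}) is at most $m_\star/2$. Since $B(b,10)\subset B_{12}$ for $|b-a|\le1$, item ii) follows. By (\ref{SubAdd}), we can also require that the contribution of $\eps^2m$ to (\ref{Rigid2}) be at most $\frac18\langle m\rangle_a$. This gives item iii) when $q\le\eps^2$. When $q>\eps^2$, it suffices to write $m_a\le\pi\le\pi q/\eps^2$.
\end{proof}

\section{Conclusion and discussion}\label{SecConclu}

We proved that in the plane, no arrangement of sound hard obstacles can make a given object nearly invisible on a band of wavenumbers. Unlike the low frequency obstruction of \cite{BCN18}, this one holds on every band, however narrow, and cannot be avoided by making the geometry larger or more singular. Since only (\ref{Pb}) is involved, the result also applies to perfectly conducting cylinders when the magnetic field is parallel to the axis, and to linear water waves scattered by vertical cylinders standing on a flat bottom.\\
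\newline
Several questions remain open. First, our constant $\delta_\star$ is extremely small because of the logarithmic cut-off, and we do not know its true size. Second, we bound the supremum of the visibility on the band. To bound its average, one would have to deal with very narrow resonances in (\ref{InBand}). Third, the dimension plays a role in two ways: points have zero capacity, which gives (\ref{LogGrad}) and (\ref{Capacity}), and a long thin channel cannot be built without a substantial amount of walls (Lemma \ref{LemArc}). Both facts fail in $\R^3$, where thin rigid pipes can carry waves while being almost transparent. Our proof says nothing about that case, nor about cloaks made of penetrable dispersive materials.

\end{document}
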